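\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\D}{\mathcal{D}^{\rho}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A short proof of the Yaglom limit asymptotics for slightly subcritical branching Brownian motion with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider binary branching Brownian motion with drift $-(\sqrt2+\eps)$, killed at the origin. Berestycki, Liu, Mallein and Schweinsberg showed that this process has a Yaglom limit. Under that law, they found the joint limiting distribution, as $\eps\downarrow0$, of the extinction time, the logarithm of the number of particles, and the position of the highest particle. We give a short, self-contained proof of their theorem. After a short waiting time, and from any initial configuration, all three quantities are determined to first order by the initial value of one martingale. The upper bounds are first moment estimates, and the lower bounds all come from one Chebyshev inequality in a strip of constant width. We also reprove the existence of the Yaglom limit and the limit theorem for its empirical measures.
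\end{abstract}

{\small MSC: Primary 60J80; Secondary: 60J65, 60J25

Keywords: Branching Brownian motion, absorption, Yaglom limit, quasi-stationary distribution}

\section{Introduction}

In branching Brownian motion with absorption, finitely many particles start in $(0,\infty)$. Independently of the others, each one follows a Brownian motion with drift $-\rho$, is replaced by two particles at rate $1$, and disappears on hitting $0$. We record the positions at time $t$ in a point measure $\X_t$. This is an element of the space $\mathfrak P$ of finite point measures on $(0,\infty)$, which carries the weak topology. We put $\mathfrak P^*=\mathfrak P\setminus\{0\}$ and write $\nu(f)=\int f\dd\nu$. The law of the process is $\P_x$, $\P_\nu$ or $\P_{\mathcal D}$ according to whether it starts from one particle at $x$, from a configuration $\nu$, or from a random configuration with law $\mathcal D$. The extinction time is $\zeta=\inf\{t\ge0:\X_t=0\}$.

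Kesten \cite{kesten} proved that extinction is certain exactly when $\rho\ge\sqrt2$. Throughout this article,
\[
\rho=\sqrt2+\eps \quad\text{with }\eps>0,\qquad \theta=\frac{\rho^2}{2}-1=\sqrt2\,\eps+\frac{\eps^2}{2}.
\]
For fixed $\eps$, Harris and Harris \cite{hh07} found the asymptotics of $\P_x(\zeta>t)$. Using an argument of Chauvin and Rouault \cite{cr88}, they also obtained a limit law for the number of particles given survival. Liu \cite{liu21} showed that the logarithm of the mean of this law is of order $\eps^{-1/2}$. Berestycki, Liu, Mallein and Schweinsberg \cite{blms} then constructed the limit of the whole conditioned configuration and described it as $\eps\downarrow0$, building on the work of Maillard and Schweinsberg \cite{ms22} on the critical case. The purpose of this article is to give a simpler proof of that description.

\subsection{The Yaglom limit}

The next statement gathers Proposition 1.1 and Corollary 1.2 of \cite{blms}. We include a proof, so that nothing below depends on that paper.

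\begin{proposition}\label{prop:yaglom}
For each $\rho>\sqrt2$, there is a probability measure $\D$ on $\mathfrak P^*$ such that, for every $\nu\in\mathfrak P^*$, the laws $\P_\nu(\X_t\in\cdot\mid\zeta>t)$ converge weakly to $\D$ as $t\to\infty$. It is quasi-stationary with parameter $\theta$, that is,
\begin{equation}\label{qsd}
\P_{\D}(\X_t\in\cdot\,,\ \zeta>t)=e^{-\theta t}\,\D(\cdot)\qquad\text{for all }t\ge0,
\end{equation}
and no quasi-stationary distribution has a larger parameter.
\end{proposition}

\subsection{Asymptotics of the Yaglom limit as $\eps\to0$}

For $\nu=\sum_i\delta_{x_i}$, let $N(\nu)$ be the number of atoms and let $M(\nu)=\max_ix_i$, with $M(0)=0$. The main result of \cite{blms}, which is Theorem 1.3 there, reads as follows.

\begin{theorem}\label{thm:main}
Let $V$ be a standard exponential random variable. Under $\P_{\D}$, as $\eps\to0$,
\[
\Big(\eps\zeta,\ \eps^{1/3}\log N(\X_0),\ \eps^{1/3}M(\X_0)\Big)\Rightarrow
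\bigg(\frac{V}{\sqrt2},\ \frac{(3\pi^2)^{1/3}}{2^{1/6}}V^{1/3},\ \frac{(3\pi^2)^{1/3}}{2^{2/3}}V^{1/3}\bigg).
\]
\end{theorem}

Its companion, Theorem 1.4 of \cite{blms}, concerns the probability measures
\[
\chi(\nu)=\frac{\nu}{N(\nu)},\qquad
\eta(\nu)=\frac{\sum_ie^{\sqrt2x_i}\,\delta_{x_i/M(\nu)}}{\sum_ie^{\sqrt2x_i}}.
\]

\begin{theorem}\label{thm:shape}
Let $\mu$ have density $2ye^{-\sqrt2y}$ on $(0,\infty)$, and let $\xi$ have density $\frac\pi2\sin(\pi y)$ on $(0,1)$. Under $\P_{\D}$, as $\eps\to0$, we have $\chi(\X_0)\Rightarrow\mu$ and $\eta(\X_0)\Rightarrow\xi$ in the space of probability measures on $(0,\infty)$ with the weak topology.
\end{theorem}

The only earlier proof of Theorem \ref{thm:main} that we know of is the one in \cite{blms}. It places the process between two critical ones and predicts the extinction time by an implicitly defined time $T(\nu)$ taken from \cite{ms22}. That prediction requires the highest particle to be far below a certain curve, and this has to be verified under $\D$. The proof uses the survival estimates of \cite{bbs14,ms22}, the bound of \cite{liu21}, variance calculations under a curved barrier, and the convergence of $\chi$ in Theorem \ref{thm:shape}.

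We use none of these. Theorem \ref{thm:main} is a first order statement, and to first order there is an explicit predictor which is valid for \emph{every} configuration. Let
\[
h(x)=xe^{\rho x},\qquad W(\nu)=\nu(h),\qquad H(\nu)=\frac1\rho\log^+W(\nu),
\]
where $\log^+w=\log(w\vee1)$. For small $\eps$, let
\[
\ell=\eps^{-1/3},\qquad s=\ell^2\log\log\ell,\qquad c=\frac{(3\pi^2)^{1/3}}{\sqrt2}.
\]

\begin{proposition}\label{prop:key}
Let $Y$ be any one of the three random variables
\[
c\,\zeta^{1/3},\qquad \frac{1}{\sqrt2}\log^+N(\X_s),\qquad M(\X_s).
\]
For all fixed $0<a<b$, as $\eps\to0$,
\[
\sup_{\nu:\,H(\nu)\le a\ell}\P_\nu(Y>b\ell)\to0
\qquad\text{and}\qquad
\sup_{\nu:\,H(\nu)\ge b\ell}\P_\nu(Y<a\ell)\to0.
\]
\end{proposition}

Theorem \ref{thm:main} follows quickly, because by \eqref{qsd} the time $\zeta$ is exponential and $\X_s$ has almost the same law as $\X_0$. In Proposition \ref{prop:key} we can afford to lose powers of $\ell$ in every estimate, and so its proof needs only two elementary inequalities, Lemmas \ref{lem:upper} and \ref{lem:lower}. The price is precision. The intermediate results of \cite{blms,ms22} locate $\zeta$ to within $O(\zeta^{2/3})$, whereas we locate it to within $o(\zeta)$, which is all that the theorems require.

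Several ideas below come from earlier work. Quasi-stationarity is used in \cite{blms} to carry information from an intermediate time back to time $0$, and the plan of predicting $\zeta$ from the configuration is that of \cite{ms22}. The martingale associated with $W$ appears in \cite{hh07}. For a single initial particle, sharper results on $\zeta$ than Proposition \ref{prop:key} are in \cite{bbs14,blms2}. Moment methods in a strip go back to \cite{kesten} and were developed in \cite{bbs13,bbs14,bbs15}. Our lower bound on $\zeta$ is a rigorous, discretized form of the heuristic in \cite[Section 1.2]{blms2}. The use of a staircase of strips, and of an initial period of free branching, is familiar from work on branching random walks such as \cite{fz10}. Our contribution is the uniform statement of Proposition \ref{prop:key} and its short proof. For Theorem \ref{thm:shape}, it is the choice of a constant barrier at $H(\X_0)$, together with Lemma \ref{lem:Z}.

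Section \ref{sec:existence} contains the proof of Proposition \ref{prop:yaglom}. Theorem \ref{thm:main} is proved in Sections \ref{sec:upper}--\ref{sec:main}, and Theorem \ref{thm:shape} in Sections \ref{sec:shape} and \ref{sec:variance}. The only outside inputs are the first and second moment formulas for branching processes and classical facts about Brownian motion and martingales.

\section{Existence of the Yaglom limit}\label{sec:existence}

We begin with the moment formulas. For $0<L\le\infty$, let $\X^L_t\le\X_t$ be the process in which particles are also killed at $L$. Let $p^L_t(x,y)$ be the transition density of standard Brownian motion killed on leaving $(0,L)$. For $f\ge0$, the many-to-one formula and Girsanov's theorem give the semigroup
\begin{equation}\label{first}
Q^L_tf(x):=\E_x[\X^L_t(f)]=e^{-\theta t}\int_0^Le^{\rho(x-y)}p^L_t(x,y)f(y)\dd y.
\end{equation}
If $\nu$ is carried by $(0,L)$ and $f$ is also bounded, then
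\begin{equation}\label{second}
\Var_\nu\big(\X^L_t(f)\big)\le\int\E_x\big[\X^L_t(f)^2\big]\,\nu(\mathrm dx)
=\nu\big(Q^L_t(f^2)\big)+2\int_0^t\nu\Big(Q^L_r\big((Q^L_{t-r}f)^2\big)\Big)\dd r,
\end{equation}
by independence and the classical second moment formula \cite{inw69}.

Write $Q_t=Q^\infty_t$, and put $\gamma_t=\sqrt{2/\pi}\,t^{-3/2}e^{-\theta t}$ and $m(\mathrm dy)=ye^{-\rho y}\dd y$. The reflection principle gives $p^\infty_t(x,y)=(2\pi t)^{-1/2}e^{-(x-y)^2/2t}(1-e^{-2xy/t})$. Hence, for bounded $f\ge0$,
\begin{equation}\label{halfline}
Q_tf(x)\le\gamma_th(x)m(f)\qquad\text{and}\qquad\lim_{t\to\infty}\frac{Q_tf(x)}{\gamma_th(x)}=m(f).
\end{equation}
Also $\int p^\infty_t(x,y)\,y\dd y=x$, so $Q_th=e^{-\theta t}h$ and $e^{\theta t}W(\X_t)$ is a martingale. Since $m(1)=\rho^{-2}$, we get
\begin{equation}\label{means}
\E_\nu[W(\X_t)]\le W(\nu)\quad\text{and}\quad\E_\nu[N(\X_t)]\le W(\nu)\qquad\text{for }t\ge1.
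\end{equation}

In \cite{blms}, the measure $\D$ is built from a backward spine, which also provides a way of sampling from it. We need only its existence, and for that it is quicker to use McKean's link with the FKPP equation \cite{mckean}, in the spirit of \cite{cr88,hh07}. For measurable $f:(0,\infty)\to[0,1]$ and $\nu=\sum_i\delta_{x_i}$, let
\[
G_f(\nu)=1-\prod_i\big(1-f(x_i)\big),\qquad U_tf(x)=\E_x[G_f(\X_t)].
\]
By the branching property, $\E_\nu[G_f(\X_t)]=G_{U_tf}(\nu)$ and $U_{r+t}=U_rU_t$.

\begin{lemma}\label{lem:psi}
Fix $\rho>\sqrt2$. The limit $\Psi(f)=\lim_{t\to\infty}U_tf(x)/(\gamma_th(x))$ exists, is finite, and does not depend on $x$. Moreover, $\Psi(U_tf)=e^{-\theta t}\Psi(f)$ and $\Psi(1)>0$.
\end{lemma}

\begin{proof}
Write $u_t=U_tf$. Conditioning on the first branching time gives
\[
u_t=e^{-2t}Q_tf+\int_0^te^{-2(t-r)}Q_{t-r}(2u_r-u_r^2)\dd r.
\]
Applying $e^{2t}Q_{T-t}$ to both sides, for a fixed $T\ge t$, shows that $t\mapsto Q_{T-t}u_t(x)$ is absolutely continuous with derivative $-Q_{T-t}(u_t^2)(x)$. Therefore
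\begin{equation}\label{duhamel}
u_t=Q_tf-\int_0^tQ_{t-r}(u_r^2)\dd r.
\end{equation}

Choose $\beta$ with $\max(\sqrt2,\rho/2)<\beta<\rho$. Bounding $f(y)$ by $\|f\|_\infty e^{\beta y}$ and ignoring absorption, we get $u_r(y)\le Q_rf(y)\le\|f\|_\infty e^{\beta y+(1+\beta^2/2-\beta\rho)r}$. The function $x\mapsto1/x+x/2$ increases on $[\sqrt2,\infty)$, so
\[
\frac\rho\beta\Big(1+\frac{\beta^2}2-\beta\rho\Big)<\rho\Big(\frac1\rho+\frac\rho2-\rho\Big)=-\theta.
\]
Thus, if $q\in(1,2)$ is slightly smaller than $\rho/\beta$, there is $\kappa>0$ such that
\[
u_r(y)^2\le u_r(y)^q\le\|f\|_\infty^q\,e^{q\beta y-(\theta+\kappa)r}.
\]
Since $q\beta<\rho$, this and \eqref{first} yield, with $C$ depending only on $\rho$,
\[
e^{\theta r}m(u_r^2)\le C\|f\|^q_\infty e^{-\kappa r}
\qquad\text{and}\qquad
Q_{t-r}(u_r^2)(x)\le e^{\rho x-\theta t-\kappa r}.
\]
Now divide \eqref{duhamel} by $\gamma_th(x)$. By the second bound, the range $r>t/2$ contributes $O(t^{3/2}e^{-\kappa t/2})$. For $r\le t/2$, \eqref{halfline} shows that the integrand is at most $2^{3/2}e^{\theta r}m(u_r^2)$ and tends to $e^{\theta r}m(u_r^2)$. By dominated convergence, the limit exists and
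\[
\Psi(f)=m(f)-\int_0^\infty e^{\theta r}m(u_r^2)\dd r\ge m(f)-\frac C\kappa\|f\|_\infty^q.
\]
As $q>1$, this is positive when $f$ is a small positive constant, so $\Psi(1)>0$ by monotonicity. Finally, $\Psi(U_tf)=e^{-\theta t}\Psi(f)$ because $\gamma_{r+t}/\gamma_r\to e^{-\theta t}$ as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:yaglom}]
Fix $\nu\in\mathfrak P^*$. Expanding the finite product in $G_{U_tf}(\nu)$ and using Lemma \ref{lem:psi}, we find $\E_\nu[G_f(\X_t)]/\gamma_t\to W(\nu)\Psi(f)$. Since $G_1$ is the indicator of $\mathfrak P^*$,
\begin{equation}\label{ratio}
\frac{\P_\nu(\zeta>t)}{\gamma_t}\to W(\nu)\Psi(1)>0,\qquad
\E_\nu[G_f(\X_t)\mid\zeta>t]\to\frac{\Psi(f)}{\Psi(1)}.
\end{equation}
By \eqref{halfline} and \eqref{ratio}, for large $t$ the mean measure of $\X_t$ given $\zeta>t$ is at most the finite measure $2m/\Psi(1)$. So for large $n$, with conditional probability close to one, $\X_t$ has between $1$ and $n$ atoms, all in $[1/n,n]$. Such configurations form a compact subset of $\mathfrak P^*$, which gives tightness. For continuous $f$, the functions $G_f$ are bounded and continuous. They determine a law on $\mathfrak P$, since $f=1-e^{-g}$ gives the Laplace functional. Hence the conditional laws converge to a law $\D$ on $\mathfrak P^*$, characterized by $\D(G_f)=\Psi(f)/\Psi(1)$ for continuous $f$.

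For $t>0$, the function $U_tf$ is continuous by \eqref{duhamel}. So for continuous $f$,
\[
\E_{\D}[G_f(\X_t)]=\D(G_{U_tf})=\frac{\Psi(U_tf)}{\Psi(1)}=e^{-\theta t}\D(G_f).
\]
The law of $\X_t$ is therefore $e^{-\theta t}\D+(1-e^{-\theta t})\delta_0$, which is \eqref{qsd}. If a quasi-stationary distribution has parameter $\theta'$, then \eqref{ratio} and Fatou's lemma give $\liminf_{t\to\infty}e^{-\theta't}/\gamma_t>0$, so $\theta'\le\theta$.
\end{proof}

\section{The Yaglom limit near criticality}

From now on $\eps$ is small, and in particular $\rho\le2$. The letter $C$ denotes constants which do not depend on $\eps$ or on the initial configuration. An event holds \emph{with high probability} if its probability tends to one as $\eps\to0$, uniformly over the initial configurations under consideration. The only property of $\D$ that we use is \eqref{qsd}.

By the obvious coupling, moving initial particles to the left or increasing $\rho$ can only decrease $\zeta$ and the counts $\X_t([y,\infty))$.

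\subsection{Upper bounds}\label{sec:upper}

The maximal inequality for the nonnegative supermartingale $W(\X_t)$ gives, for every $L>0$,
\begin{equation}\label{hit}
\P_\nu\big(M(\X_t)\ge L\text{ for some }t\ge0\big)\le\frac{W(\nu)}{h(L)}.
\end{equation}
To bound $\zeta$, we use Kesten's curve and the weight function of \cite{bbs14,ms22}. One differentiation shows that this weight defines a supermartingale, so no density estimate is needed.

\begin{lemma}\label{lem:upper}
For all $\nu\in\mathfrak P$ and $t>0$, we have $\P_\nu(\zeta>t+1)\le CW(\nu)\,e^{-\sqrt2ct^{1/3}}$.
\end{lemma}

\begin{proof}
By \eqref{means}, the Markov property at time $1$ and a union bound, it suffices to prove that $\P_x(\zeta>t)\le C(1+h(x))e^{-\sqrt2ct^{1/3}}$. For $0\le r\le t$, let $K=K(r)=(c^3(t-r)+8)^{1/3}$. Then $K(0)\ge ct^{1/3}$, $K(t)=2$ and $-\sqrt2K'=\pi^2/(2K^2)$. It is enough to show that
\begin{equation}\label{single}
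\P_x(\zeta>t)\le\frac\pi2(x+1)\,e^{\sqrt2(x+2-K(0))}.
\end{equation}
This is trivial unless $x<K(0)-2$, and by the coupling we may take the drift to be $-\sqrt2$. Put $\psi(r,y)=Ke^{\sqrt2(y-K)}\sin(\pi y/K)$ for $0\le y\le K$. With $v=\pi y/K\in[0,\pi]$,
\[
\Big(\partial_r+\frac12\partial_y^2-\sqrt2\,\partial_y+1\Big)\psi
=-\Big(\sqrt2K'+\frac{\pi^2}{2K^2}\Big)\psi+K'e^{\sqrt2(y-K)}(\sin v-v\cos v)\le0,
\]
because the first term vanishes, $K'<0$, and $\sin v\ge v\cos v$.

Give a particle located at $y$ at time $r$ the weight $\psi(r,y+1)$. Freeze the particle and its weight when it leaves $(0,K(r)-2)$. By It\^o's formula and the last display, the total weight is a nonnegative supermartingale. Its initial value is at most $\pi(x+1)e^{\sqrt2(x+1-K(0))}$. The interval closes at time $t$, so if $\zeta>t$ then some particle has been frozen at the upper end. Its weight is $e^{-\sqrt2}K\sin(\pi/K)\ge2e^{-\sqrt2}$, and Markov's inequality gives \eqref{single}.
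\end{proof}

\subsection{A lower bound from a strip}

For $L<\infty$, we have the eigenfunction expansion
\begin{equation}\label{series}
p^L_t(x,y)=\frac2L\sum_{n\ge1}e^{-n^2\pi^2t/2L^2}\sin\Big(\frac{n\pi x}L\Big)\sin\Big(\frac{n\pi y}L\Big).
\end{equation}
Since $|\sin nv|\le n|\sin v|$, it follows, as in \cite[Lemma 5]{bbs13}, that
\begin{equation}\label{mode}
p^L_t(x,y)=\frac{2(1+d)}Le^{-\pi^2t/2L^2}\sin\Big(\frac{\pi x}L\Big)\sin\Big(\frac{\pi y}L\Big),
\qquad|d|\le\sum_{n\ge2}n^2e^{-(n^2-1)\pi^2t/2L^2}.
\end{equation}
In particular $|d|\le1/2$ when $t\ge L^2$, and $d\to0$ uniformly in $x$ and $y$ when $t/L^2\to\infty$.

Let $W_L(\nu)=\int h\big(x\wedge(L-1)\big)\,\nu(\mathrm dx)$. The next lemma is the source of all three lower bounds in Proposition \ref{prop:key}.

\begin{lemma}\label{lem:lower}
Let $L\ge3$, $t\ge L^2$ and $1\le y\le L-2$. For every $\nu\in\mathfrak P^*$,
\[
\P_\nu\Big(\X_t([y,\infty))<e^{\rho(L-y)}\Big)\le\frac{24\,tL^4}{W_L(\nu)}\exp\Big(\rho L+\theta t+\frac{\pi^2t}{2L^2}\Big).
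\]
\end{lemma}

\begin{proof}
Write the right-hand side as $24t/A$. We may assume $A\ge4$, as otherwise there is nothing to prove. After moving all particles above $L-1$ down to $L-1$, we may also assume $M(\nu)\le L-1$, so that $W_L(\nu)=W(\nu)$. Let $I=[y,y+1]$, $S=\X^L_t(I)$ and $n=e^{\rho(L-y)}$.

We have $\sin(\pi x/L)\ge2x/L^2$ on $(0,L-1]$ and $\sin(\pi x/L)\ge2/L$ on $I$. So \eqref{first} and \eqref{mode} give
\[
\E_\nu[S]\ge\frac1Le^{-\theta t-\pi^2t/2L^2}\cdot\frac{2W(\nu)}{L^2}\cdot\frac{2e^{-\rho(y+1)}}L=4e^{-\rho}An\ge\frac{An}2\ge2n.
\]
By \eqref{first}, $Q^L_r\one_I\le n$ for every $r$. Bounding one factor of the square in \eqref{second} by $n$ and using the semigroup property, we get $\Var_\nu(S)\le(1+2tn)\E_\nu[S]\le3tn\,\E_\nu[S]$. By Chebyshev's inequality,
\[
\P_\nu(S<n)\le\frac{4\Var_\nu(S)}{\E_\nu[S]^2}\le\frac{12tn}{\E_\nu[S]}\le\frac{24t}A.\qedhere
\]
\end{proof}

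\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose first that $H(\nu)\le a\ell$. For each of the three choices of $Y$, we have $\P_\nu(Y>b\ell)\le Ce^{\rho a\ell-\sqrt2b\ell}$ for small $\eps$, by Lemma \ref{lem:upper}, \eqref{means} and \eqref{hit} respectively. This tends to zero.

Now suppose that $H(\nu)\ge b\ell$. Put $\delta=(b-a)/3$ and $L=(a+\delta)\ell$, so that $W(\nu)\ge e^{\rho L+2\rho\delta\ell}$.

\medskip\noindent\emph{Step 1: particles above the strip.}
We claim that for some $r\in\{0,\delta\ell/4\}$, determined by $\nu$,
\begin{equation}\label{start}
W_L(\X_r)\ge e^{\rho L+\delta\ell/8}\qquad\text{with high probability.}
\end{equation}
If $M(\nu)\le L+\delta\ell$, take $r=0$. Indeed,
\[
W_L(\nu)\ge W(\nu)\,\frac{h(L-1)}{h(L+\delta\ell)}\ge C^{-1}e^{\rho L+\rho\delta\ell}.
\]
Otherwise take $r=\delta\ell/4$, and follow the descendants of one particle which starts above $L+4r$, ignoring absorption. Their number at time $r$ is geometric with mean $e^r$, so it is less than $e^{r/2}$ with probability at most $e^{-r/2}$. Since $\rho\le2$, the expected number of them whose path has reached $L$ is at most $e^r\P(\min_{v\le r}B_v\le-2r)\le e^{-r}$, where $B$ is a standard Brownian motion. So with high probability none has been absorbed and $W_L(\X_r)\ge e^{r/2}h(L-1)$. This proves \eqref{start}.

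\medskip\noindent\emph{Step 2: the number of particles and the maximum.}
Apply the Markov property at time $r$, and then Lemma \ref{lem:lower} with $t=s-r\ge L^2$ and with $y=1$ and $y=L-2$. We have $\theta s+\pi^2s/2L^2=o(\ell)$, so on the event in \eqref{start} the bound in the lemma is at most $e^{-\delta\ell/8+o(\ell)}$. Hence, with high probability,
\begin{equation}\label{times}
\X_s([1,\infty))\ge e^{\rho(L-1)}\qquad\text{and}\qquad M(\X_s)\ge L-2.
\end{equation}
This settles the second and third choices of $Y$.

\medskip\noindent\emph{Step 3: the extinction time.}
We apply the same lemma in finitely many narrower strips. Fix an integer $k\ge3$ with $(1-2/k)(a+\delta)>a$, and put
\[
L_j=\frac{jL}k,\qquad t_j=3j(j-1)\Big(\frac L{ck}\Big)^3,\qquad2\le j\le k.
\]
Then $t_j\ge L_j^2$ for small $\eps$, $\theta t_j\le C$, and $\pi^2t_j/2L_j^2=\sqrt2(1-1/j)L/k$.

Say that a configuration has level $j$ if it has at least $e^{\rho(L_j-1)}$ particles in $[1,\infty)$. A configuration of level $j+1$ satisfies $W_{L_j}\ge e^{\rho L_{j+1}}$, because $h(1)=e^\rho$. By Lemma \ref{lem:lower} with $y=1$, the process started from it fails to have level $j$ at time $t_j$ with probability at most
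\[
C\ell^7\exp\Big(-\frac{\rho L}k+\sqrt2\Big(1-\frac1j\Big)\frac Lk\Big)\le C\ell^7e^{-L/k^2}\to0.
\]
By \eqref{times}, $\X_s$ has level $k$ with high probability. We use the Markov property for $j=k-1,\dots,2$ in turn, and conclude that with high probability
\[
\zeta>\sum_{j=2}^{k-1}t_j=k(k-1)(k-2)\Big(\frac L{ck}\Big)^3.
\]
On this event, $c\zeta^{1/3}>(1-2/k)L>a\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work under $\P=\P_{\D}$ and write $H_0=H(\X_0)$. By \eqref{qsd}, $\theta\zeta$ is a standard exponential variable. Hence $\eps\zeta\Rightarrow V/\sqrt2$ and $c\zeta^{1/3}/\ell\Rightarrow c(V/\sqrt2)^{1/3}$. Conditioning on $\X_0$ in Proposition \ref{prop:key} gives, for each $Y$ and all $0<a<b$,
\begin{equation}\label{pairs}
\P(H_0\le a\ell,\ Y>b\ell)+\P(H_0\ge b\ell,\ Y<a\ell)\to0.
\end{equation}
The choice $Y=c\zeta^{1/3}$ shows that $H_0/\ell$ is tight. For fixed $J,\delta>0$, the event $\{H_0\le J\ell,\ |Y-H_0|>2\delta\ell\}$ is covered by finitely many of the events in \eqref{pairs}, with $(a,b)=(i\delta,(i+1)\delta)$ and $i\ge1$. Therefore, for all three choices of $Y$,
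\begin{equation}\label{close}
\frac{Y-H_0}\ell\to0\ \text{ in probability},\qquad\text{and so}\qquad\frac{H_0}\ell\Rightarrow c\Big(\frac V{\sqrt2}\Big)^{1/3}.
\end{equation}
Since $\eps s\to0$, it follows that
\[
\Big(\eps(\zeta-s),\ \frac{\log^+N(\X_s)}\ell,\ \frac{M(\X_s)}\ell\Big)\Rightarrow
\bigg(\frac V{\sqrt2},\ \sqrt2\,c\Big(\frac V{\sqrt2}\Big)^{1/3},\ c\Big(\frac V{\sqrt2}\Big)^{1/3}\bigg),
\]
and the right-hand side is the limit in the theorem. Finally, $\P(\zeta>s)=e^{-\theta s}\to1$. By \eqref{qsd} and the Markov property, the law of $(\zeta-s,\X_s)$ given $\zeta>s$ is the law of $(\zeta,\X_0)$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shape}}\label{sec:shape}

As in \cite{bbs15,blms}, we prove a law of large numbers for a truncated process, but here the barrier is constant. We continue to work under $\P=\P_{\D}$, and we kill particles at the level
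\[
L=H(\X_0).
\]
By \eqref{close}, both $L/\ell$ and $\ell/L$ are tight. On the event $L>1$, we have $W(\X_0)=e^{\rho L}=h(L)/L$. On that event all particles start below $L$, and by \eqref{hit} the conditional probability that any particle ever reaches $L$ is at most $1/L$. Thus
\begin{equation}\label{nokill}
\X^L_s=\X_s\qquad\text{with high probability.}
\end{equation}
Put
\[
Z=e^{-\theta s-\pi^2s/2L^2}\int e^{\rho x}\sin\Big(\frac{\pi x}L\Big)\X_0(\mathrm dx),\qquad
\lambda_L(f)=\frac2L\int_0^Le^{-\rho y}\sin\Big(\frac{\pi y}L\Big)f(y)\dd y.
\]
For fixed $J$, by \eqref{first} and \eqref{mode}, uniformly over $f\ge0$ and over the event $\ell/J\le L\le J\ell$,
\begin{equation}\label{condmean}
\E[\X^L_s(f)\mid\X_0]=(1+o(1))\,Z\lambda_L(f).
\end{equation}

We need to know that $Z$ is not too small. If it were, $H$ would drop noticeably by time $s$. But $H$ is nearly stationary and has only small upward increments, so it cannot have large downward ones.

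\begin{lemma}\label{lem:Z}
With high probability, $Z\ge L^{-5/4}e^{\rho L}$.
\end{lemma}

\begin{proof}
Let $F(\nu)=H(\nu)\wedge(\ell\log\log\ell)$ and $\Delta=F(\X_s)-F(\X_0)$. Since $F(0)=0$, equation \eqref{qsd} gives
\[
-\E[\Delta]=(1-e^{-\theta s})\,\E[F(\X_0)]\le\theta s\,\ell\log\log\ell\le2(\log\log\ell)^2.
\]
Also $\rho\Delta^+\le\log^+\big(W(\X_s)/W(\X_0)\big)\le W(\X_s)/W(\X_0)$, so $\E[\Delta^+]\le1$ by \eqref{means}. Hence $\E|\Delta|=2\E[\Delta^+]-\E[\Delta]=o(\log\ell)$. With high probability, then, $F(\X_0)=L$ and $\rho|\Delta|\le\frac18\log L$, which imply
\[
W(\X_s)\ge L^{-1/8}e^{\rho L}.
\]
On the other hand, $\lambda_L(h)=2L/\pi$. So \eqref{nokill}, \eqref{condmean} and Markov's inequality show that $W(\X_s)\le L^{9/8}Z$ with high probability. The two bounds together prove the lemma.
\end{proof}

The following variance bound is proved in Section \ref{sec:variance}.

\begin{lemma}\label{lem:var}
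Fix $\delta\in(0,1/2)$. There is a constant $C_\delta$ such that, for all $L\ge1$, all $t\ge1$, all $\nu$ carried by $(0,L)$, and all measurable $f$ with $0\le f(y)\le e^{\rho y}\one_{\{y\le(1-2\delta)L\}}$,
\[
\Var_\nu\big(\X^L_t(f)\big)\le C_\delta W(\nu)\,e^{\rho L}\Big(\frac{\lambda_L(f)^2}{L^3}+e^{-\delta L}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Fix $J$, and condition on a value of $\X_0$ for which $\ell/J\le L\le J\ell$ and $Z\ge L^{-5/4}e^{\rho L}$. The limits that follow are uniform over such values. For fixed $v\in(0,\infty]$ and $w\in(0,1]$, let $f_v(y)=\one_{\{y\le v\}}$ and $g_w(y)=e^{\sqrt2y}\one_{\{y\le wL\}}$. Since $L\to\infty$ and $\eps L\to0$, dominated convergence gives
\begin{equation}\label{lambdas}
L^2\lambda_L(f_v)\to\pi\mu((0,v]),\qquad\lambda_L(g_w)\to\frac4\pi\,\xi((0,w]).
\end{equation}
Let $f$ be one of these functions, so that $\lambda_L(f)\ge L^{-3}$ for small $\eps$. Let $\bar f=f\one_{(0,(1-2\delta)L]}$. By Lemma \ref{lem:var} and the identity $W(\X_0)=e^{\rho L}$,
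\[
\frac{\Var(\X^L_s(\bar f)\mid\X_0)}{Z^2\lambda_L(f)^2}\le C_\delta L^{5/2}\big(L^{-3}+L^6e^{-\delta L}\big)\to0.
\]
For the remainder $f-\bar f$ we use only the first moment. With \eqref{condmean}, this yields
\[
\limsup_{\eps\to0}\E\bigg[\Big|\frac{\X^L_s(f)}{Z\lambda_L(f)}-1\Big|\ \bigg|\ \X_0\bigg]\le2\limsup_{\eps\to0}\frac{\lambda_L(f-\bar f)}{\lambda_L(f)}.
\]
By \eqref{lambdas}, the right-hand side tends to zero as $\delta\to0$.

We now remove the conditioning, using Lemma \ref{lem:Z} and letting $J\to\infty$. In view of \eqref{nokill}, we obtain $\X_s(f)/(Z\lambda_L(f))\to1$ in probability. Taking ratios in \eqref{lambdas}, we find that in probability
\[
\frac{\X_s(f_v)}{\X_s(f_\infty)}\to\mu((0,v]),\qquad\frac{\X_s(g_w)}{\X_s(g_1)}\to\xi((0,w]).
\]
The first ratio is the distribution function of $\chi(\X_s)$ at $v$. On the event in \eqref{nokill}, the second is the distribution function of $\eta(\X_s)$ at $wL/M(\X_s)$, and $M(\X_s)/L\to1$ in probability by \eqref{close}. The limiting distribution functions are continuous, so $\chi(\X_s)\to\mu$ and $\eta(\X_s)\to\xi$ weakly, in probability. By \eqref{qsd}, the total variation distance between the laws of $\X_s$ and $\X_0$ is $1-e^{-\theta s}\to0$, and the theorem follows.
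\end{proof}

\subsection{The variance calculation}\label{sec:variance}

We need two bounds on the killed heat kernel. The first comes from the Green function of an interval, which is used in the same way in \cite{bbs13,bbs14}:
\begin{equation}\label{green}
\int_0^\infty p^L_r(x,y)\dd r=\frac{2(x\wedge y)(L-x\vee y)}L\le\frac{2x(L-y)}L.
\end{equation}
The second is
\begin{equation}\label{offdiag}
\sup_{r>0}p^L_r(y,z)\le C_\delta\frac{(L-y)z}{L^3}\qquad\text{whenever }y-z\ge\delta L.
\end{equation}
To check \eqref{offdiag}, take $L=1$ by scaling. On the set $\{y-z\ge\delta\}$, the derivative $\partial_y\partial_zp^1_r$ is bounded uniformly in $r$. For $r\ge1$ this follows from \eqref{series}. For $r\le1$ it follows from the image series
\[
p^1_r(y,z)=\frac1{\sqrt{2\pi r}}\sum_{n\in\mathbb Z}\Big(e^{-(y-z+2n)^2/2r}-e^{-(y+z+2n)^2/2r}\Big),
\]
because $y-z$ and $y+z$ both lie in $[\delta,2-\delta]$. Since $p^1_r$ vanishes when $y=1$ or $z=0$, integrating this derivative over $[y,1]\times[0,z]$ gives \eqref{offdiag}.

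\begin{proof}[Proof of Lemma \ref{lem:var}]
We bound the two terms in \eqref{second}. Since $f(y)^2\le e^{\rho(1-2\delta)L}e^{\rho y}$ and $e^{\rho y}\le C(1+h(y))$, the first term is at most $CW(\nu)e^{\rho(1-2\delta)L}$ by \eqref{means}.

Let $f^*(y)=\sup_{r>0}e^{-\rho y}Q^L_rf(y)$. By \eqref{first} and \eqref{green}, the second term is at most
\[
\frac{4W(\nu)}L\int_0^L(L-y)\,e^{\rho y}f^*(y)^2\dd y.
\]
We have $f^*\le1$ by \eqref{first}, so the range $y\le(1-\delta)L$ contributes at most $4W(\nu)e^{\rho(1-\delta)L}$. For $y>(1-\delta)L$, we use \eqref{offdiag} and the bound $z/L\le C_\delta\sin(\pi z/L)$, valid on the support of $f$. Allowing $C_\delta$ to change from one occurrence to the next, we get
\[
f^*(y)\le C_\delta\frac{L-y}{L^3}\int_0^Lze^{-\rho z}f(z)\dd z\le C_\delta\frac{L-y}L\,\lambda_L(f).
\]
This range therefore contributes at most $C_\delta W(\nu)\lambda_L(f)^2L^{-3}e^{\rho L}\int_0^\infty v^3e^{-\rho v}\dd v$. Adding the three bounds proves the lemma.
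\end{proof}

\end{document}
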